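\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Sidon Sets Dense at Many Scales]
{Sidon Sets can be Dense at Many Scales, with Applications to Infinite Sidon Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s--Freud, Cilleruelo and Ortega--Prendiville have shown that the largest Sidon subset of $\{1,\dots,N\}$ is evenly distributed. We prove that a Sidon set which is smaller by only a constant factor can have order $N^{3/8}$ elements below $N^{3/4}$, which is the most that any Sidon set can have there. The usual ways of nesting one dense Sidon set inside another reach only the scale $N^{1/2}$. Our construction alternates between two algebraic families in a tower of finite fields, and it can be continued indefinitely. Up to logarithmic factors, the resulting infinite Sidon sequence has square-root density somewhere in every range $[x,x^{3/2}]$, and has at least $x^{2/5}$ elements below every large $x$.
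\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A set $S$ in an abelian group is \emph{Sidon} if the only solutions to $a+b=c+d$ in $S$ are those with $\{a,b\}=\{c,d\}$. For $S\subset\N$, let $S(x)$ be the number of elements of $S$ not exceeding $x$. By work of Erd\H{o}s and Tur\'an \cite{ET}, every Sidon set satisfies
\begin{equation}\label{eq:ET}
S(x)\leq x^{1/2}+O(x^{1/4}).
\end{equation}
The constructions of Singer \cite{Singer} and Bose \cite{Bose} attain this bound asymptotically at any one prescribed value of $x$.

A set which attains \eqref{eq:ET} at $x=N$ is very regular below $N$. It is equidistributed in intervals \cite{EF,CillerueloGaps,COT}, and Ortega and Prendiville \cite{OP} proved that it is Fourier uniform. In particular it is sparse at smaller scales. A theorem of Cilleruelo, in the form given in \cite[Corollary 6.2]{OP}, states that a Sidon set $S\subset[N]$ obeys
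\begin{equation}\label{eq:local}
S(N^{3/4})\ll N^{1/4}+\Bigl|1-\tfrac{|S|}{N^{1/2}}\Bigr|^{1/2}N^{3/8}.
\end{equation}

Let us say, loosely, that $S$ is \emph{dense at scale $x$} if $S(x)\gg x^{1/2}$. Erd\H{o}s conjectured that for each $\varepsilon>0$ some Sidon set has $S(x)\gg x^{1/2-\varepsilon}$ for all large $x$. Such a set would be almost dense at all scales at once. This raises a more basic question: at which \emph{pairs} of scales $N^\theta$ and $N$ can one Sidon set be dense? O'Bryant \cite[\S5]{OBryant} has recently asked for distributional information of this kind.

Two standard methods apply when $\theta\leq 1/2$. One can place a small Sidon set beneath a large one, then delete an element of the large set for each difference that they share. There may be order $N^\theta$ such differences, and only $N^{1/2}$ elements are available. Alternatively, one can use the correspondence between Sidon sets and projective planes \cite{EM} and pass to a subplane. However, Bruck \cite{Bruck} showed that a proper subplane of a plane of order $n$ has order at most $n^{1/2}$. We know of no construction in the literature for any fixed $\theta\in(1/2,1)$, even if a loss of $N^{o(1)}$ is permitted. Our first theorem gives one.

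\begin{theorem}[Density at many scales]\label{thm:finite}
For all positive integers $J$ and $N$ there is a Sidon set $S\subset[N]$ such that
\[
S(N^\theta)\gg_J N^{\theta/2}
\]
for each of the first $2J$ terms $\theta$ of the sequence $1,\ \frac34,\ \frac12,\ \frac38,\ \frac14,\ \frac3{16},\ \dots$.
\end{theorem}

\begin{corollary}[Density at two scales]\label{cor:two}
For every $N$ there is a Sidon set $S\subset[N]$ with
\[
|S|\gg N^{1/2}\qquad\text{and}\qquad S(N^{3/4})\gg N^{3/8}.
\]
\end{corollary}

\begin{remark}
By \eqref{eq:ET}, both estimates are of the largest possible order. An equidistributed set of size $N^{1/2}$ has about $N^{1/4}$ elements below $N^{3/4}$. Thus the exponent $3/8$ in \eqref{eq:local} cannot be lowered, even for Sidon sets within a constant factor of the maximum size.
\end{remark}

\subsection{Infinite Sidon sequences}

Constructions of thick infinite Sidon sequences have been of two types. Erd\H{o}s (see \cite{Stohr}) and Kr\"uckeberg \cite{Kruckeberg} built sequences which are dense at infinitely many scales. They use the deletion argument above, so each dense scale must be at least about the square of the previous one. Ajtai, Koml\'os and Szemer\'edi \cite{AKS}, and then Ruzsa \cite{Ruzsa}, built sequences which are fairly thick at every scale. Ruzsa's sequence has $S(x)=x^{\sqrt2-1+o(1)}$, as does the explicit sequence of Cilleruelo \cite{CillerueloInfinite}, so these never approach \eqref{eq:ET}.

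Our construction gives a sequence whose nearly dense scales are much closer together than deletion allows. Given a prime $p$, define
\begin{equation}\label{eq:scales}
X_1:=p^4,\qquad X_2:=p^6,\qquad X_{n+2}:=X_n^2.
\end{equation}
Then $X_n=X_{n-1}^{3/2}$ for even $n$, and $X_n=X_{n-1}^{4/3}$ for odd $n\geq3$.

\begin{theorem}[An infinite sequence]\label{thm:infinite}
Let $p>6^4$ be prime. There is a Sidon set $S\subset\N$ such that, whenever $n\geq2$ and $X_{n-1}\leq x\leq X_n$, we have
\begin{equation}\label{eq:profile}
S(x)\geq\frac{\max\bigl\{X_{n-1}^{1/2},\ xX_n^{-1/2}\bigr\}}{160\cdot6^n}.
\end{equation}
In this range $6^n\leq(\log x)^6$.
\end{theorem}

\begin{corollary}[Growth of the sequence]\label{cor:growth}
There is a Sidon set $S\subset\N$ with all of the following properties.
\begin{enumerate}[{\normalfont(a)}]
\item For every large $x$ there is $y\in[x,x^{3/2}]$ with $S(y)\gg y^{1/2}(\log y)^{-6}$.
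\item For every large $x$ we have $S(x)\gg x^{2/5}(\log x)^{-6}$.
\item For a suitable constant $x_0$, the mean growth exponent satisfies
\[
\liminf_{Y\to\infty}\frac1{\log\log Y}\int_{x_0}^Y\frac{\log S(x)}{\log x}\,\frac{\mathrm dx}{x\log x}\geq\log_2\frac{48}{35}=0.4556\ldots.
\]
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:short}
We do not prove the conjecture of Erd\H{o}s. Nor do we improve Ruzsa's exponent at every scale, since $2/5<\sqrt2-1=0.4142\ldots$. The exponent in \eqref{eq:profile} is at most $\sqrt2-1$ precisely when $x=X_n^t$ with $n$ odd and
\[
1.207\ldots=\tfrac12(1+\sqrt2)\leq t\leq\tfrac38(2+\sqrt2)=1.280\ldots.
\]
We have not been able to fill in these windows.
\end{remark}

\subsection{Sidon sets in a tower of groups}

All of the above follows from a statement about finite cyclic groups, in which there are no logarithmic losses. We write these groups multiplicatively.

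\begin{definition}[Quotient set]
For a subset $A$ of an abelian group, put
\[
\Delta(A):=\{a/a' : a,a'\in A,\ a\neq a'\}.
\]
\end{definition}

\begin{theorem}[Disjoint quotient sets]\label{thm:tower}
Let $p\geq7$ be prime and define $X_n$ by \eqref{eq:scales}. There are finite cyclic groups $G_1\leq G_2\leq\cdots$ and Sidon sets $T_n\subset G_n$ with
\[
\tfrac12X_n\leq|G_n|\leq2X_n\qquad\text{and}\qquad|T_n|\geq\tfrac1{80}X_n^{1/2},
\]
such that the sets $\Delta(T_1),\Delta(T_2),\dots$ are pairwise disjoint.
\end{theorem}

The sets $T_n$ are taken alternately from two known families. One is that of Bose \cite{Bose}. The other consists of irreducible quadratics modulo a quintic, and is a case of the unique factorisation method of Ruzsa \cite{Ruzsa} and Cilleruelo \cite{CillerueloInfinite}; see also \cite[\S6]{EM}.

What is new is the way in which the families fit together. Consecutive families share far too many quotients for these to be deleted one at a time. We show that every shared quotient forces a relation between a \emph{single} element of one family and a \emph{single} element of the other. All of the shared quotients can then be removed together, at the cost of a constant factor. One of our two separation arguments uses the cosets of a multiplicative subgroup in a way that resembles Andr\'e's construction of translation planes \cite{Andre}.

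We describe the families in \S\ref{sec:families} and separate them in \S\ref{sec:separation}. Theorem \ref{thm:tower} is proved in \S\ref{sec:tower}, and the results for the integers are deduced in \S\ref{sec:integers}.

\subsection*{Notation}
\subsubsection*{Standard conventions}
We put $[N]:=\{1,\dots,N\}$. The finite fields of characteristic $p$ are regarded as subfields of one algebraic closure, so that $\F_{q^a}\cap\F_{q^b}=\F_{q^{\gcd(a,b)}}$. The multiplicative group of a field $K$ is $K^*$. In multiplicative notation, $A$ is Sidon exactly when each element of $\Delta(A)$ has only one representation as $a/a'$.

\subsubsection*{Asymptotic notation}
Each of $f\ll g$, $g\gg f$ and $f=O(g)$ means that $|f|\leq Cg$ for a constant $C$. This constant is absolute unless its dependence is shown by a subscript.

\section{Two families of Sidon sets}\label{sec:families}

Let $q\geq7$ be a prime power, and write
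\[
F:=\F_q,\qquad L:=\F_{q^2},\qquad K:=\F_{q^3},\qquad\Omega:=\F_{q^6}.
\]
Since $K\cap L=F$, the subgroup
\[
\Gamma=\Gamma(q):=K^*L^*\leq\Omega^*
\]
is a union of $q+1$ cosets of $K^*$. It therefore has order $(q^3-1)(q+1)$.

For each $q$ we fix $\omega\in L\setminus F$ and $\xi\in K\setminus F$. These have degrees $2$ and $3$ over $F$ respectively, and $\omega\notin K$. Their minimal polynomials are coprime, which gives the following.

\begin{lemma}[Vanishing]\label{lem:vanishing}
If $h\in F[t]$ has degree at most $4$ and $h(\omega)=h(\xi)=0$, then $h=0$.
\end{lemma}

Let $m\in F[t]$ be the minimal polynomial of $\omega$. Let $\mathcal P$ be the set of monic irreducible quadratics in $F[t]$ other than $m$. No $f\in\mathcal P$ vanishes at $\omega$ or at $\xi$, so we may define
\[
\langle f\rangle:=\frac{f(\omega)}{f(\xi)}\in\Gamma.
\]

\begin{definition}[The two families]
Set
\[
Q(q):=\{\langle f\rangle:f\in\mathcal P\}\subset\Gamma\qquad\text{and}\qquad B(q):=\omega+K\subset\Omega^*.
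\]
\end{definition}

\begin{lemma}\label{lem:Q}
The map $f\mapsto\langle f\rangle$ is injective on $\mathcal P$. Its image $Q(q)$ is a Sidon set of size $\frac12(q^2-q)-1\geq\frac13q^2$.
\end{lemma}

\begin{proof}
Let $u,v\in F[t]$ be monic of degree at most $4$, non-zero at $\omega$ and $\xi$, and such that $u(\omega)/u(\xi)=v(\omega)/v(\xi)$. Then
\[
c:=\frac{u(\omega)}{v(\omega)}=\frac{u(\xi)}{v(\xi)}\in L\cap K=F.
\]
Lemma \ref{lem:vanishing} shows that $u=cv$, so $u=v$. Taking $u,v\in\mathcal P$ proves injectivity. Taking $u=f_1f_2$ and $v=f_3f_4$ with $f_i\in\mathcal P$, we get the Sidon property from unique factorisation. Finally, there are $\frac12(q^2-q)$ monic irreducible quadratics over $F$.
\end{proof}

\begin{lemma}[Bose]\label{lem:B}
The set $B(q)$ is Sidon and has size $q^3$. Its elements lie in distinct cosets of $K^*$.
\end{lemma}

\begin{proof}
The elements $1$ and $\omega$ are linearly independent over $K$. Hence if
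\[
(\omega+s_1)(\omega+s_2)=(\omega+s_3)(\omega+s_4)\qquad(s_i\in K),
\]
then $s_1+s_2=s_3+s_4$ and $s_1s_2=s_3s_4$, so that $\{s_1,s_2\}=\{s_3,s_4\}$. Similarly, $\omega+s_1=c(\omega+s_2)$ with $c\in K$ forces $c=1$.
\end{proof}

\section{Separating the families}\label{sec:separation}

We shall use these sets in the order $Q(q),B(q),Q(q^2),B(q^2),\dots$. The aim of this section is to show that each is related to the next in the following way.

\begin{definition}[Separability]\label{def:separable}
Let $A$ and $A'$ be finite subsets of an abelian group. We say that $A$ is \emph{separable from} $A'$ if there are a finite set $\Lambda$ and maps $\ell:A\to\Lambda$ and $\ell':A'\to\Lambda$ such that
\begin{enumerate}[(i)]
\item each fibre of $\ell$ has at most $|A|/12$ elements;
\item if $U\subset A$ and $U'\subset A'$ satisfy $\ell(U)\cap\ell'(U')=\emptyset$, then $\Delta(U)\cap\Delta(U')=\emptyset$.
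\end{enumerate}
\end{definition}

We begin with the step from $\Gamma$, which has order about $q^4$, to $\Omega^*$, which has order about $q^6$.

\begin{lemma}[First separation lemma]\label{lem:first}
The set $Q(q)$ is separable from $B(q)$.
\end{lemma}

\begin{proof}
Fix $b'\in B(q)$. We claim that there is at most one $g\in\mathcal P$ for which
\begin{equation}\label{eq:collision}
\frac{b}{b'}=\frac{\langle f\rangle}{\langle g\rangle}\neq1
\end{equation}
has a solution with $b\in B(q)$ and $f\in\mathcal P$.

Given a solution $(b,f,g)$, put
\[
\lambda:=\frac{f(\omega)}{g(\omega)}\in L^*\qquad\text{and}\qquad\kappa:=\frac{f(\xi)}{g(\xi)}\in K^*,
\]
so that $b/b'=\lambda/\kappa$. By Lemma \ref{lem:B} this quotient is not in $K$, and therefore $\lambda\notin F$. Since $b-b'\in K$, we also have
\begin{equation}\label{eq:linear}
(\lambda-\kappa)b'=\kappa(b-b')\in K.
\end{equation}

Let $(b_1,f_1,g_1)$ be another solution with the same $b'$, and define $\lambda_1$ and $\kappa_1$ in the same way. As $1,\lambda$ is a basis for $L$ over $F$, we can write
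\[
\lambda_1=\alpha+\beta\lambda\qquad(\alpha,\beta\in F).
\]
Applying \eqref{eq:linear} to both solutions gives
\[
(\alpha+\beta\kappa-\kappa_1)b'=(\lambda_1-\kappa_1)b'-\beta(\lambda-\kappa)b'\in K.
\]
The bracket on the left lies in $K$, whereas $b'$ does not. It follows that
\[
\kappa_1=\alpha+\beta\kappa.
\]
Hence the polynomial $f_1g-(\alpha g+\beta f)g_1$ vanishes at both $\omega$ and $\xi$. By Lemma \ref{lem:vanishing} it is zero, so $g_1$ divides $f_1g$. These three polynomials are monic and irreducible, and $g_1\neq f_1$ by \eqref{eq:collision}. Thus $g_1=g$, which proves the claim.

Now let $\Lambda$ consist of $Q(q)$ together with one extra symbol $*$, and let $\ell$ be the inclusion map. Put $\ell'(b'):=\langle g\rangle$ if the polynomial $g$ above exists, and $\ell'(b'):=*$ otherwise. Property (i) holds because $|Q(q)|\geq20$. An element of $\Delta(U)\cap\Delta(U')$ gives a solution to \eqref{eq:collision} with $\langle g\rangle\in U$ and $b'\in U'$. Then $\ell(\langle g\rangle)=\ell'(b')$, which proves (ii).
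\end{proof}

The next step goes from $\Omega^*$ to $\Gamma(q^2)$, which has order about $q^8$. It is the source of the exponent $3/4$. The key fact is that $K$ and $L$ generate $\Omega$ as a field, while $K^*$ and $L^*$ generate only a small subgroup of $\Omega^*$.

\begin{lemma}[Second separation lemma]\label{lem:second}
The set $B(q)$ is separable from $Q(q^2)$.
\end{lemma}

\begin{proof}
We use a tilde for the objects of \S\ref{sec:families} attached to $q^2$. Thus $\tilde\omega\in\F_{q^4}\setminus L$ has minimal polynomial $\tilde m\in L[t]$, and $\tilde\xi\in\Omega\setminus L$ has degree $3$ over $L$. Each element of $Q(q^2)$ is uniquely of the form
\[
\langle f\rangle=f(\tilde\omega)/f(\tilde\xi)\qquad(f\in\tilde{\mathcal P}\subset L[t]).
\]
Take $\Lambda:=\Omega^*/\Gamma$, where $\Gamma=K^*L^*$ as before, and define
\[
\ell(b):=b\,\Gamma\qquad\text{and}\qquad\ell'(\langle f\rangle):=\frac{f(\tilde\xi)}{\tilde m(\tilde\xi)}\,\Gamma.
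\]
A coset of $\Gamma$ is a union of $q+1$ cosets of $K^*$. So by Lemma \ref{lem:B}, each fibre of $\ell$ has at most $q+1\leq q^3/12$ elements. This is property (i).

For property (ii), suppose that
\[
z=\frac b{b'}=\frac{\langle f\rangle}{\langle g\rangle}\neq1\qquad\bigl(b,b'\in B(q),\ f,g\in\tilde{\mathcal P}\bigr).
\]
It suffices to show that $\ell(b')=\ell'(\langle f\rangle)$. Since $z\in\Omega$, we have
\[
c:=\frac{f(\tilde\omega)}{g(\tilde\omega)}=z\,\frac{f(\tilde\xi)}{g(\tilde\xi)}\in\F_{q^4}\cap\Omega=L.
\]
The polynomial $cg-f\in L[t]$ has degree at most $2$ and vanishes at $\tilde\omega$. It therefore equals $\mu\tilde m$ for some $\mu\in L$. We now compute $z-1$ in two ways:
\[
\frac{b-b'}{b'}=z-1=\frac{cg(\tilde\xi)-f(\tilde\xi)}{f(\tilde\xi)}=\frac{\mu\,\tilde m(\tilde\xi)}{f(\tilde\xi)}.
\]
Because $z\neq1$, we have $b-b'\in K^*$ and $\mu\in L^*$. Hence
\[
b'=\frac{b-b'}{\mu}\cdot\frac{f(\tilde\xi)}{\tilde m(\tilde\xi)}\in\frac{f(\tilde\xi)}{\tilde m(\tilde\xi)}\,\Gamma.\qedhere
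\]
\end{proof}

\section{The tower of groups}\label{sec:tower}

Separability deals with neighbouring terms of the tower. Terms which are two or more steps apart can be handled by deletion, since $X_{n+2}=X_n^2$.

\begin{proof}[Proof of Theorem \ref{thm:tower}]
For $j\geq0$ put $q_j:=p^{2^j}$, so that $X_{2j+1}=q_j^4$ and $X_{2j+2}=q_j^6$. Define
\begin{align*}
G_{2j+1}&:=\Gamma(q_j), & A_{2j+1}&:=Q(q_j),\\
G_{2j+2}&:=\F_{q_j^6}^*, & A_{2j+2}&:=B(q_j).
\end{align*}
The $G_n$ are finite subgroups of the multiplicative group of a field, so they are cyclic. They are nested because
\[
\Gamma(q_j)\leq\F_{q_j^6}^*=\F_{q_{j+1}^3}^*\leq\Gamma(q_{j+1}),
\]
and their orders lie between $\frac12X_n$ and $2X_n$. By Lemmas \ref{lem:Q} and \ref{lem:B}, each $A_n\subset G_n$ is Sidon with $|A_n|\geq\frac13X_n^{1/2}$. By Lemmas \ref{lem:first} and \ref{lem:second}, each $A_n$ is separable from $A_{n+1}$.

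We choose sets $T_n\subset A_n$ of size exactly $\lfloor X_n^{1/2}/40\rfloor$ by induction. This size is at least $X_n^{1/2}/80$, as $X_n^{1/2}\geq49$. At the start of stage $n$ we have chosen $T_1,\dots,T_{n-1}$, and we have a set $V_n\subset A_n$ with
\begin{equation}\label{eq:induction}
|V_n|\geq\tfrac14|A_n|\qquad\text{and}\qquad\Delta(V_n)\cap\Delta(T_i)=\emptyset\quad(i<n).
\end{equation}
Initially $V_1:=A_1$. At stage $n$ we must choose $T_n\subset V_n$ and produce $V_{n+1}$.

Let $\Lambda$, $\ell$ and $\ell'$ witness that $A_n$ is separable from $A_{n+1}$. Each fibre of $\ell$ has at most $|A_n|/12\leq|V_n|/3$ elements. Collect labels one at a time, and stop as soon as their fibres cover at least a third of $V_n$. They then cover at most two thirds of $V_n$. This gives a partition $\Lambda=\Lambda_0\cup\Lambda_1$ with
\[
|V_n\cap\ell^{-1}(\Lambda_i)|\geq\tfrac13|V_n|\geq\tfrac1{36}X_n^{1/2}\qquad(i=0,1).
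\]
After exchanging the two parts if necessary, the set $W:=(\ell')^{-1}(\Lambda_1)$ contains at least half of $A_{n+1}$. Let $T_n$ be any subset of $V_n\cap\ell^{-1}(\Lambda_0)$ of the prescribed size. Property (ii) of Definition \ref{def:separable} gives
\[
\Delta(W)\cap\Delta(T_n)=\emptyset.
\]

Since $W$ is Sidon, each $z\in\bigcup_{i<n}\Delta(T_i)$ has at most one representation $z=w/w'$ with $w,w'\in W$. Form $V_{n+1}$ by removing the numerator of each such representation from $W$. Nothing is removed if $n=1$. If $n\geq2$, the number of elements removed is at most
\[
\sum_{i<n}|T_i|^2\leq\frac1{1600}\sum_{i<n}X_i\leq\frac{X_{n-1}}{800}=\frac{X_{n+1}^{1/2}}{800}\leq\tfrac14|A_{n+1}|.
\]
Thus $V_{n+1}$ satisfies \eqref{eq:induction} with $n+1$ in place of $n$. As $T_n\subset V_n$ for every $n$, the sets $\Delta(T_n)$ are pairwise disjoint.
\end{proof}

\section{Passing to the integers}\label{sec:integers}

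We encode group elements as integers in a mixed radix, leaving room for carries and recording the level of each element. This device is standard, and versions of it appear in \cite{Ruzsa,CillerueloInfinite}. We also rotate each set, so that it has its share of small elements.

\begin{lemma}[Encoding]\label{lem:encoding}
Let $\{1\}=G_0\leq G_1\leq\cdots$ be finite cyclic groups. For $n\geq1$ let $T_n\subset G_n$ be Sidon sets whose quotient sets are pairwise disjoint, and put $R_n:=6^{n-1}|G_{n-1}|$. Then there is a Sidon set $S\subset\N$ such that
\begin{equation}\label{eq:encoding}
S(x)\geq|T_n|\min\{1,\ x/R_{n+1}\}\qquad(n\geq1,\ x\geq3R_n).
\end{equation}
\end{lemma}

\begin{proof}
Let $d_n:=|G_n|/|G_{n-1}|$, so that $R_1=1$ and $R_{n+1}=6d_nR_n$. Fix a generator $\gamma_n$ of each $G_n$. Every $a\in G_n$ has a unique expression
\[
a=\prod_{i\geq1}\gamma_i^{v_i(a)}\qquad\bigl(0\leq v_i(a)<d_i\bigr),
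\]
in which $v_i(a)=0$ for $i>n$.

Multiplying $T_n$ by a power of $\gamma_n$ preserves both the Sidon property and $\Delta(T_n)$, and it shifts the values of $v_n$ modulo $d_n$. By the cycle lemma (Lemma \ref{lem:cycle}), we may therefore assume that
\begin{equation}\label{eq:rotation}
|\{a\in T_n:v_n(a)<k\}|\geq k|T_n|/d_n\qquad(1\leq k\leq d_n).
\end{equation}
For $a\in T_n$ define
\[
\Phi_n(a):=R_n+3\sum_{i\leq n}v_i(a)R_i,
\]
and set $S:=\bigcup_n\Phi_n(T_n)$.

Every non-negative integer is uniquely of the form $\sum_ie_iR_i$ with digits $0\leq e_i<6d_i$. The $i$th digit of $\Phi_n(a)$ is $3v_i(a)+1_{i=n}$, so this integer determines both $n$ and $a$. Two such digits have sum at most $6d_i-4$. Hence there are no carries when two elements of $S$ are added.

Suppose that $\Phi_n(a)+\Phi_r(b)=\Phi_{n'}(a')+\Phi_{r'}(b')$. Comparing digits modulo $3$ gives
\[
1_{i=n}+1_{i=r}=1_{i=n'}+1_{i=r'}\qquad(i\geq1),
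\]
since both sides lie in $\{0,1,2\}$. So we may assume that $n=n'$ and $r=r'$. Comparing digits again gives $v_i(a)+v_i(b)=v_i(a')+v_i(b')$ for every $i$, and therefore $ab=a'b'$. If $n=r$, then $\{a,b\}=\{a',b'\}$ because $T_n$ is Sidon. If $n\neq r$, then $a/a'=b'/b$ must equal $1$, because $\Delta(T_n)$ and $\Delta(T_r)$ are disjoint. Thus $S$ is Sidon.

Finally, let $x\geq3R_n$ and put $k:=\min\{d_n,\lfloor x/(3R_n)\rfloor\}$. If $a\in T_n$ has $v_n(a)<k$, then the leading digit of $\Phi_n(a)$ is at most $3k-2$, so $\Phi_n(a)<3kR_n\leq x$. Moreover
\[
k/d_n\geq\min\{1,\ x/(6d_nR_n)\}=\min\{1,\ x/R_{n+1}\}.
\]
Now \eqref{eq:encoding} follows from \eqref{eq:rotation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Apply Lemma \ref{lem:encoding} to the groups and sets given by Theorem \ref{thm:tower}. As $R_{n+1}\leq2\cdot6^nX_n$, we obtain a Sidon set $S$ with
\begin{equation}\label{eq:linear-growth}
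S(x)\geq\frac{xX_n^{-1/2}}{160\cdot6^n}\qquad(n\geq1,\ 3R_n\leq x\leq X_n).
\end{equation}
For $n\geq2$ we have $X_n/X_{n-1}=p^{2^{\lfloor n/2\rfloor}}\geq p^{n-1}\geq6^{2n}$, and so
\begin{equation}\label{eq:range}
3R_n\leq6^nX_{n-1}\leq(X_{n-1}X_n)^{1/2}.
\end{equation}
Also $3R_1=3\leq X_1$. We may therefore take $x=X_n$ in \eqref{eq:linear-growth}, which gives
\begin{equation}\label{eq:peaks}
S(X_n)\geq\frac{X_n^{1/2}}{160\cdot6^n}\qquad(n\geq1).
\end{equation}

Now let $X_{n-1}\leq x\leq X_n$. If $x\leq(X_{n-1}X_n)^{1/2}$, then the maximum in \eqref{eq:profile} is $X_{n-1}^{1/2}$, and the required bound follows from \eqref{eq:peaks} because $S(x)\geq S(X_{n-1})$. Otherwise the maximum is $xX_n^{-1/2}$, and the bound follows from \eqref{eq:linear-growth} and \eqref{eq:range}.

Lastly, \eqref{eq:scales} gives $\log x\geq\log X_{n-1}\geq2^{n/2}$. Hence $6^n\leq8^n\leq(\log x)^6$.
\end{proof}

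\begin{proof}[Deduction of Theorem \ref{thm:finite}]
We may assume that $N$ is large in terms of $J$, since otherwise $S=\{1\}$ will do. Put $P:=N^{1/2^{J+2}}$. By Bertrand's postulate there is a prime $p\in[P/2,P]$, and we may assume that $p>6^4$. For this prime,
\[
N\ll_JX_{2J+1}=p^{2^{J+2}}\leq N.
\]
As $\theta$ runs through the $2J$ values in the theorem, $X_{2J+1}^\theta$ runs through $X_{2J+1},X_{2J},\dots,X_2$. So by \eqref{eq:peaks}, the set in Theorem \ref{thm:infinite} satisfies
\[
S(N^\theta)\geq S(X_{2J+1}^\theta)\gg_JX_{2J+1}^{\theta/2}\gg_JN^{\theta/2}.
\]
Its intersection with $[N]$ is the required set. Corollary \ref{cor:two} is the case $J=1$.
\end{proof}

\begin{proof}[Deduction of Corollary \ref{cor:growth}]
Fix a prime $p>6^4$ and let $S$ be the set in Theorem \ref{thm:infinite}. Suppose that $X_{n-1}\leq x\leq X_n$, and write $X_n=X_{n-1}^r$ with $r\in\{\frac43,\frac32\}$.

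For (a), take $y=X_n$ in \eqref{eq:profile}. For (b), bound the maximum in \eqref{eq:profile} from below by a weighted geometric mean:
\[
\max\bigl\{X_{n-1}^{1/2},\ xX_n^{-1/2}\bigr\}\geq\bigl(X_{n-1}^{1/2}\bigr)^{\frac r{1+r}}\bigl(xX_n^{-1/2}\bigr)^{\frac1{1+r}}=x^{\frac1{1+r}}\geq x^{2/5}.
\]

For (c), take $x_0=X_1$ and substitute $x=X_{n-1}^t$ with $1\leq t\leq r$. By \eqref{eq:profile}, as $n\to\infty$ we have
\begin{align*}
\int_{X_{n-1}}^{X_n}\frac{\log S(x)}{\log x}\,\frac{\mathrm dx}{x\log x}
&\geq\int_1^r\max\Bigl\{\frac12,\ t-\frac r2\Bigr\}\frac{\mathrm dt}{t^2}-o(1)\\
&=\log\frac{2r}{1+r}-o(1).
\end{align*}
Two consecutive ranges therefore contribute at least
\[
\log\tfrac87+\log\tfrac65-o(1)=\log\tfrac{48}{35}-o(1).
\]
Across these two ranges $\log\log x$ increases by exactly $\log2$, and (c) follows.
\end{proof}

\appendix

\section{The cycle lemma}

For completeness we prove the following classical fact; compare Spitzer \cite{Spitzer}.

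\begin{lemma}[Cycle lemma]\label{lem:cycle}
Let $w:\Z/d\Z\to\R$ have mean $\bar w$. Then there is an integer $s$ such that
\[
w(s)+w(s+1)+\dots+w(s+k-1)\geq k\bar w\qquad(k\geq1).
\]
\end{lemma}

\begin{proof}
The partial sums $D(k):=\sum_{0\leq v<k}(w(v)-\bar w)$, defined for $k\geq0$, have period $d$. Choose $s$ to minimise $D$. Then $D(s+k)-D(s)\geq0$ for all $k\geq1$, which is the stated inequality.
\end{proof}

\end{document}
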